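\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\no}{\nonumber}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Stationary currents of Multilane Exclusion Processes with Bernoulli measure\\ and prescribed interaction range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study hardcore particles hopping between nearest sites of parallel lanes, with rates that depend in an arbitrary way on prescribed neighbourhoods. For any choice of neighbourhoods we characterize all current-density relations compatible with a stationary Bernoulli measure. For reciprocal neighbourhoods the answer is an explicit set of linear inequalities, and we give rates that realize every allowed current. For uni-directional hopping we find which currents are possible, and we determine the interaction range they need up to one site. As an application, short-range models realize arbitrary characteristic velocities and diagonal mode-coupling coefficients.
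\end{abstract}
\maketitle

\textit{Introduction.~~}
The Asymmetric Exclusion Process (ASEP) \cite{Pipkin,Spitzer} is a driven many-body system whose stationary current is known exactly, because its stationary measure is a Bernoulli product measure. Multilane versions \cite{PopkovSalerno} keep this property while having several conservation laws. This makes them a standard test of nonlinear fluctuating hydrodynamics \cite{Spohn2014}, whose predictions require the exact current-density relation. They have been used to study the Fibonacci universality classes \cite{Fibonacci}, degenerate characteristic velocities \cite{Roy,Spohn2026,Umbilic}, and the golden ratio class \cite{Circulant}.

Popkov \cite{Popkov2026} proved that the Bernoulli measure is stationary for $K$ lanes if the forward and backward rates across the bond $(k,k+1)$ of lane $\al$ differ by
\begin{align}
&B_\al+\sum_{\be\neq\al}\frac{\ga_{\al\be}}{2}\,(n^\be_k+n^\be_{k+1}),\qquad \ga_{\al\be}=\ga_{\be\al}, \label{OldRates}
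\end{align}
where $n^\be_k$ are occupation numbers; see also the supplement to \cite{Circulant}. The resulting currents can be written as
\begin{align}
&j_\al=\rho_\al(1-\rho_\al)\,\partial_\al\Phi(\rho),\qquad \partial_\al=\partial/\partial\rho_\al, \label{Current}
\end{align}
with the quadratic potential $\Phi=\sum_\al B_\al\rho_\al+\sum_{\al<\be}\ga_{\al\be}\rho_\al\rho_\be$. The existence of a potential expresses the Onsager-type current symmetry \cite{TothValko,GrisiSchutz}, which was used in \cite{Quest} as a necessary condition to exclude models. On a single lane, polynomial currents follow from the gradient models of \cite{KLS,GLT,Nahum}. General criteria for stationarity are known in terms of cycles in configuration space \cite{DeCarloGabrielli} and of algebraic equations \cite{FredesMarckert}.

Here we answer the question of which currents a given interaction geometry can produce. Theorem~\ref{ThWalk} gives a necessary and sufficient condition on the rates, and the exact set of potentials, for arbitrary finite neighbourhoods. The rates need not be translation invariant. Our main result, Theorem~\ref{ThRange}, describes this set in closed form for reciprocal neighbourhoods, Eq.~(\ref{Cycle}), with the explicit rates (\ref{ExplicitRates}). Theorem~\ref{ThUni} treats uni-directional hopping, whose limitations motivated \cite{Popkov2026}. The proofs use moving clusters of points, an idea familiar from kinetically constrained lattice gases \cite{BertiniToninelli,GLT}. Our clusters label the monomials of the rates rather than particle configurations, and this is why they yield necessary conditions as well.

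\textit{Multilane ASEP and the Bernoulli condition.~~}
Take $K$ periodic lanes of $L$ sites, with $n_k^\al=0,1$, and call $n_k=(n^1_k,\dots,n^K_k)$ the column $k$. The bond $b=(\al,k)$ joins sites $k$ and $k+1$ of lane $\al$. If the target site is empty, a particle crosses $b$ to the right with rate $r_b$ and to the left with rate $r'_b$. Particles do not change lanes.

The rates $r_b,r'_b$ are arbitrary nonnegative functions of the occupation numbers in a \emph{neighbourhood} $N_b$, a set of sites that excludes the two sites of $b$. The set $N_{(\al,k)}$ is the translate of $N_{(\al,0)}$ by $k$ columns, but the rate functions may vary from bond to bond. We assume that $N_{(\al,k)}$ lies within the columns $k-\ell,\dots,k+1+\ell$ for some $\ell\ge0$, and that $L\ge4\ell+3$. We speak of \emph{range $R$} if $N_{(\al,k)}$ consists of all sites of the columns $k-R,\dots,k+1+R$ except those of the bond. Put
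\begin{align}
&\tilde r_b=r_b-r'_b,\qquad \delta_b=n^\al_k-n^\al_{k+1}.\no
\end{align}
If all configurations have equal weight, bond $b$ contributes $\delta_b\tilde r_b$ to the loss minus the gain in the Master equation. The uniform measure is therefore stationary if and only if
\begin{align}
&\sum_b\delta_b\,\tilde r_b=0\qquad\text{for every configuration.} \label{Master}
\end{align}
Since the particle numbers are conserved, all Bernoulli measures with densities $\rho=(\rho_1,\dots,\rho_K)$ are then stationary. The rates do not depend on the sites of $b$, so the current through $b$ is
\begin{align}
&\langle n^\al_k(1-n^\al_{k+1})r_b-n^\al_{k+1}(1-n^\al_k)r'_b\rangle=\rho_\al(1-\rho_\al)\langle\tilde r_b\rangle. \label{BondCurrent}
\end{align}
Any real function $\tilde r_b$ comes from strictly positive rates with the same neighbourhood, for instance $r_b=1+\max(\tilde r_b,0)$ and $r'_b=1+\max(-\tilde r_b,0)$. It thus suffices to study (\ref{Master}).

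Consider first range $0$, the geometry of \cite{Popkov2026}. Write $D_k(n_k,n_{k+1})=\sum_\al\delta_{(\al,k)}\tilde r_{(\al,k)}$ and note that $D_k(x,x)=0$. If $n_k=x$, $n_{k+1}=y$ and all other columns are empty, (\ref{Master}) reads
\begin{align}
&D_{k-1}(0,x)+D_k(x,y)+D_{k+1}(y,0)=0.\no
\end{align}
Setting $y=0$ and $y=x$ gives $D_k(x,0)=-D_{k-1}(0,x)=D_{k+1}(x,0)$. This function is independent of $k$, and we call it $\Phi(x)$. Hence (\ref{Master}) is equivalent to
\begin{align}
&\sum_\al\delta_{(\al,k)}\,\tilde r_{(\al,k)}=\Phi(n_k)-\Phi(n_{k+1})\qquad\text{for all }k. \label{RangeZero}
\end{align}
Extend $\Phi$ from $\{0,1\}^K$ to a polynomial of degree at most one in each variable. Multiplying (\ref{RangeZero}) by $\delta_{(\al,k)}$ and averaging gives $\langle\tilde r_{(\al,k)}\rangle=\partial_\al\Phi(\rho)$, which is (\ref{Current}). Every such $\Phi$ occurs, since (\ref{RangeZero}) is solved by
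\begin{align}
&\tilde r_{(\al,k)}=\int_0^1\partial_\al\Phi\big(t\,n_k+(1-t)\,n_{k+1}\big)\,dt, \label{Segment}
\end{align}
which does not depend on lane $\al$. Already at range $0$ the currents have $2^K-1$ free constants, compared with $K(K+1)/2$ for (\ref{OldRates}). For example, abbreviate $\delta_\be=\delta_{(\be,k)}$ and $d_\be=n_k^\be+n^\be_{k+1}$. For $\Phi=\rho_1\rho_2\rho_3$, Eq.~(\ref{Segment}) gives $\tilde r_{(1,k)}=\frac14d_2d_3+\frac1{12}\delta_2\delta_3$, and cyclically for the other lanes.

The term $\delta_2\delta_3$ is essential: if the rates depend only on the sums $d_\be$, then (\ref{OldRates}) is also necessary. To see this, choose three lanes $\al,\be,\nu$ with $d=1$, and let $n_k$ and $n_{k+1}$ agree on all other lanes. The left side of (\ref{RangeZero}) is linear in the three signs $\delta_\al,\delta_\be,\delta_\nu$. On the right side their product has the coefficient $\frac14\partial_\al\partial_\be\partial_\nu\Phi$. So all third derivatives vanish at the vertices of the cube, and $\Phi$ is quadratic. Subtracting (\ref{OldRates}) leaves $\sum_\al\delta_\al f_\al(d)=0$, with $f_\al$ independent of $d_\al$. Reversing $\delta_\al$ at $d_\al=1$ gives $f_\al=0$.

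\textit{Arbitrary neighbourhoods.~~}
A \emph{cluster} $A$ is a finite nonempty set of sites, called its points, on $K$ infinite lanes. Its \emph{type} $m=(m_1,\dots,m_K)$ counts the points on each lane. We write $\rho^m=\prod_\al\rho_\al^{m_\al}$, and $n^A$ for the product of the occupation numbers on $A$, with columns taken modulo $L$.

A \emph{move} takes one point of a cluster across a bond $b$ to a site outside the cluster. It is \emph{allowed} if the set $S$ of all the other points lies in $N_b$. The reverse of an allowed move is allowed. A \emph{walk} is a finite sequence of allowed moves. The type $m$ is \emph{mobile} if some walk takes a cluster of type $m$ to a translate of itself by a nonzero number of columns. A walk is \emph{closed} if it ends at the translate of its initial cluster by $wL$ columns, for some integer $w$, possibly zero.

Each walk defines rate differences as follows. Start from $\tilde r=0$. For each move across a bond $b$, taken modulo $L$, add $n^S$ to $\tilde r_b$ if the move is to the right, and $-n^S$ if it is to the left.

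\begin{theorem}\label{ThWalk}
The Bernoulli measures are stationary if and only if $\tilde r$ is a real linear combination of the rate differences of closed walks. The currents are then given by (\ref{Current}), with
\begin{align}
&\Phi(\rho)=\sum_{m\ \mathrm{mobile}}c_m\,\rho^m. \label{Potential}
\end{align}
Every choice of real constants $c_m$ is realized by translation invariant rates with the given neighbourhoods.
\end{theorem}

\begin{proof}
For $b=(\al,k)$ and $S\subset N_b$ we have
\begin{align}
&\delta_b\,n^S=n^{S\cup\{(\al,k)\}}-n^{S\cup\{(\al,k+1)\}}. \label{Edge}
\end{align}
A move from $A$ to $A'$, in either direction, therefore adds $n^A-n^{A'}$ to the left side of (\ref{Master}). These terms cancel along a closed walk.

Conversely, expand a solution of (\ref{Master}) as $\tilde r_b=\sum_{S\subset N_b}f_{b,S}\,n^S$. Form the finite graph whose vertices are the clusters admitting an allowed move, modulo translations by $L$, and whose edges $(b,S)$ are the allowed moves to the right. Regard $f_{b,S}$ as a flow on this graph. Its clusters have diameter at most $2\ell+1<L/2$, so different vertices give different monomials on the ring, and these are linearly independent. By (\ref{Edge}), the coefficient of $n^A$ in (\ref{Master}) is the net flow out of $A$. The flow is thus conserved at every vertex.

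Such a flow is a sum of loops: follow it until a vertex repeats, subtract the smallest flow on the loop so found, and iterate. Each loop lifts to a closed walk. This proves the first claim.

To find the currents, take a closed walk of type $m$ with displacement $wL$. The points on a lane keep their order, so each of them is displaced by $wL$. Each point of lane $\al$ then crosses a given bond $b$ of that lane, modulo $L$, a net number $w$ of times. At every crossing $\langle n^S\rangle=\rho^m/\rho_\al$. Hence
\begin{align}
&\langle\tilde r_b\rangle=w\,m_\al\,\rho^m/\rho_\al=\partial_\al(w\rho^m). \label{WalkAverage}
\end{align}
Since $w\neq0$ is possible only for mobile $m$, Eq.~(\ref{BondCurrent}) gives (\ref{Current}) and (\ref{Potential}).

Finally, let a walk take a cluster $A$ of type $m$ to its translate $A+u$, with $u\ne0$. Add the rate differences of all $L$ translates of this walk. The result is translation invariant. It solves (\ref{Master}), because $\sum_{k=1}^L(n^{A+k}-n^{A+u+k})=0$. Its average on lane $\al$ is $u\,m_\al\rho^m/\rho_\al$, so its potential is $u\rho^m$. Linear combinations give all of (\ref{Potential}).
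\end{proof}

One restriction holds in every geometry. For a mobile type, the rightmost point of lane $\al$ has to move at some stage, and the other $m_\al-1$ points of that lane must then lie in the neighbourhood behind it. The same argument applies to the leftmost point. So if a bond of lane $\al$ sees $q_+$ sites ahead and $q_-$ sites behind on its own lane, then $\Phi$ has degree at most $1+\min(q_+,q_-)$ in $\rho_\al$. In particular, rates that only look ahead, however far, give no currents beyond those of range $0$.

\textit{Reciprocal neighbourhoods.~~}
Fix integers $R_{\al\be}$ with $R_{\al\al}\ge0$. Let $N_{(\al,k)}$ consist, on each lane $\be$, of the sites
\begin{align}
&k-R_{\be\al},\ \dots,\ k+1+R_{\al\be}, \label{Window}
\end{align}
with the bond itself removed. Thus lane $\al$ looks as far ahead on lane $\be$ as lane $\be$ looks behind on lane $\al$. Negative values are permitted for $\al\ne\be$. In particular, $R_{\al\be}=R_{\be\al}=-1$ makes (\ref{Window}) empty, so that the two lanes do not interact. Call a lane \emph{present} in $m$ if $m_\al\geq1$.

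\begin{theorem}\label{ThRange}
For the neighbourhoods (\ref{Window}), a type $m$ is mobile if and only if
\begin{align}
&\sum_{i=1}^s m_{\al_i}<\sum_{i=1}^s\left(R_{\al_i\al_{i+1}}+2\right),\qquad \al_{s+1}=\al_1, \label{Cycle}
\end{align}
for every sequence $\al_1,\dots,\al_s$ of distinct present lanes, $s\ge1$. If $R_{\al\be}=R_{\be\al}$, this reduces to
\begin{align}
&m_\al\le R_{\al\al}+1,\qquad m_\al+m_\be\le2R_{\al\be}+3, \label{Pair}
\end{align}
for all present lanes $\al$ and all pairs of distinct present lanes $\al,\be$.
\end{theorem}

Condition (\ref{Cycle}) is analogous to the criterion for absence of deadlock in marked graphs \cite{Commoner}. We prove it directly.

\begin{proof}
Call two points, at column $x$ of lane $\al$ and at column $y$ of lane $\be$, \emph{close} if
\begin{align}
&y-x\le R_{\al\be}+1\qquad\text{and}\qquad x-y\le R_{\be\al}+1. \label{Close}
\end{align}
This relation is symmetric. Column $y$ belongs to (\ref{Window}) exactly when (\ref{Close}) holds for both $x=k$ and $x=k+1$. A move is therefore allowed if and only if the moving point is close to all other points, both before and after the move. It follows that two points which fail to be close at some stage of a walk stay fixed during the entire walk.

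Suppose that $m$ is mobile, and take a walk to a nontrivial translate. Every point moves, so all pairs are close throughout. Let $x^-_\al$ and $x^+_\al$ be the leftmost and rightmost columns occupied on a present lane $\al$. Then $x^+_\al-x^-_\al\ge m_\al-1$ and $x^+_\be-x^-_\al\le R_{\al\be}+1$. Summing around a cycle of lanes gives
\begin{align}
&\sum_i(m_{\al_i}-1)\le\sum_i\left(x^+_{\al_{i+1}}-x^-_{\al_i}\right)\le\sum_i\left(R_{\al_i\al_{i+1}}+1\right).\no
\end{align}
If (\ref{Cycle}) fails, both inequalities are equalities. Then $x^+_{\al_2}-x^-_{\al_1}=R_{\al_1\al_2}+1$ at every stage of the walk. These are the positions of two different points; for $s=1$ this follows from $R_{\al_1\al_1}\ge0$. Only one point moves at a time, so neither of the two can move. This is a contradiction.

Now assume (\ref{Cycle}). On the complete directed graph of present lanes, with loops, give the edge $\al\to\be$ the weight $R_{\al\be}+2-m_\be-\eta$. For small $\eta>0$ every cycle has positive weight. Let $p_\be$ be the least weight of a path ending at $\be$, the empty path included. Appending the edge $\al\to\be$ to an optimal path ending at $\al$ shows that
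\begin{align}
&(p_\be+m_\be-1)-p_\al<R_{\al\be}+1. \no
\end{align}
Place labelled points at the real positions $p_\al,p_\al+1,\dots,p_\al+m_\al-1$ of each present lane, and let $\al(i)$ be the lane of point $i$. A small perturbation gives positions $\xi_i$ with three properties:
\begin{itemize}
\item[(i)] $\xi_{i'}-\xi_i<R_{\al(i)\al(i')}+1$ for all $i,i'$;
\item[(ii)] points on the same lane are more than $1$ apart;
\item[(iii)] the fractional parts of the $\xi_i$ are all different.
\end{itemize}
Consider the cluster with point $i$ at column $\lfloor\xi_i+t\rfloor$. By (ii) its points occupy different sites for all real $t$. By (i) and the inequality $\lfloor y\rfloor-\lfloor x\rfloor<y-x+1$, all pairs are close. By (iii), as $t$ grows by $1$ the points move one at a time, each once to the right. This is a walk to the translate by one column, so $m$ is mobile.

For symmetric $R_{\al\be}$, the cases $s=1,2$ of (\ref{Cycle}) are (\ref{Pair}). Longer cycles follow by adding the inequalities $\frac12(m_{\al_i}+m_{\al_{i+1}})<R_{\al_i\al_{i+1}}+2$.
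\end{proof}

The proof also provides the rates. Point $i$ crosses from $k$ to $k+1$ when $\xi_i+t=k+1$, and point $i'$ is then at column $k+\lceil\xi_{i'}-\xi_i\rceil$. The potential $\Phi=\rho^m$ is therefore realized by
\begin{align}
&\tilde r_{(\al,k)}=\sum_{i:\ \al(i)=\al}\ \prod_{i'\neq i}n^{\al(i')}_{k+\lceil\xi_{i'}-\xi_i\rceil}. \label{ExplicitRates}
\end{align}
For a single lane these are the rate functions of the porous medium models \cite{GLT}. We note some multilane consequences.

(a) At range $R$ the potentials are exactly the polynomials of degree at most $R+1$ in each density. Thus functions $j_\al=\rho_\al(1-\rho_\al)F_\al$ are the currents of some finite-range model if and only if the $F_\al$ are polynomials with $\partial_\be F_\al=\partial_\al F_\be$. For polynomial $F_\al$ the Onsager-type symmetry is therefore sufficient. The least possible range for a nonconstant $\Phi$ is $\max_\al\deg_{\rho_\al}\Phi-1$.

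(b) Terms nonlinear in one density can couple lanes that see each other only through the two columns of the bond. By (\ref{Pair}), $\Phi=\rho_1^2\rho_2$ is possible with $R_{11}=1$ and $R_{12}=R_{21}=R_{22}=0$. Taking $\xi=0$ and $1.2$ on lane $1$, and $\xi=0.6$ on lane $2$, we get
\begin{align}
&\tilde r_{(1,k)}=n^1_{k-1}n^2_k+n^1_{k+2}n^2_{k+1},\qquad \tilde r_{(2,k)}=n^1_kn^1_{k+1}.\no
\end{align}
By contrast, $\rho_1^2\rho_2^2$ and $\rho_1^3\rho_2$ are impossible when $R_{12}=R_{21}=0$, however large $R_{11}$ and $R_{22}$ are.

(c) Longer cycles in (\ref{Cycle}) matter. Let $R_{12}=R_{23}=R_{31}=-1$ and $R_{21}=R_{32}=R_{13}=1$. As at range $0$, each bond sees two sites of each other lane, and all pair terms $\rho_\al\rho_\be$ with $\al\ne\be$ are allowed. But $\rho_1\rho_2\rho_3$ is forbidden by the cycle $1,2,3$.

\textit{Uni-directional hopping.~~}
We now require $r'_b=0$, that is, $\tilde r_b\ge0$. Say that $\Phi$ has \emph{property $P(d,d')$} if, for every $\al$, the derivative $\partial_\al\Phi$ is a combination with nonnegative coefficients of the products
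\begin{align}
&\rho_\al^{i_\al}(1-\rho_\al)^{d-i_\al}\prod_{\be\neq\al}\rho_\be^{i_\be}(1-\rho_\be)^{d'-i_\be},\qquad 0\le i_\al\le d,\quad 0\le i_\be\le d'. \label{Bernstein}
\end{align}
Up to normalization these products form the Bernstein basis of the polynomials of the corresponding degrees. The coefficients are therefore unique, and $P(d,d')$ is a finite list of linear conditions on $\Phi$. Multiplication by $\rho+(1-\rho)$ shows that the property persists when $d$ or $d'$ is increased.

\begin{theorem}\label{ThUni}
For $\Phi$ to be the potential of a uni-directional model of range $R$ with stationary Bernoulli measures, $P(R,R+1)$ is sufficient and $P(R,R+2)$ is necessary.
\end{theorem}

\begin{proof}
Assume $P(R,R+1)$, so that $\Phi$ has degree at most $R+1$ in each variable. Its polar form $\hat\Phi(x_0,\dots,x_R)$, with $x_i\in\mathbb R^K$, is obtained by replacing each power $\rho_\al^q$ with the mean of all products of $q$ distinct variables among $x_0^\al,\dots,x^\al_R$. It is affine in each scalar variable, symmetric within each lane, and equal to $\Phi(\rho)$ when all $x_i=\rho$. Put $g_\al=\partial\hat\Phi/\partial x_0^\al$ and
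\begin{align}
&\tilde r_{(\al,k)}=\sum_{a=k-R}^{k}\int_0^1 g_\al\Big(t\,n_k+(1-t)\,n_{k+1},\ (n_i)_{i\in[a,a+R+1]\setminus\{k,k+1\}}\Big)\,dt. \label{PolarRates}
\end{align}
This extends (\ref{Segment}), and it is a multilane counterpart of the Bernstein models of \cite{Nahum}. It has range $R$, since $g_\al$ does not depend on $x_0^\al$.

Fix the window $[a,a+R+1]$, and let $H_i$ be $\hat\Phi$ evaluated on its columns with column $i$ omitted. Multiplying the integral in (\ref{PolarRates}) by $\delta_{(\al,k)}$ and summing over $\al$ gives $H_{k+1}-H_k$. The sum over $k=a,\dots,a+R$ is
\begin{align}
&\hat\Phi(n_a,\dots,n_{a+R})-\hat\Phi(n_{a+1},\dots,n_{a+R+1}),\no
\end{align}
and the sum of this over $a$ vanishes. So (\ref{Master}) holds. The scalar arguments of $g_\al$ in (\ref{PolarRates}) are independent, with means $\rho_\be$. Hence $\langle\tilde r_{(\al,k)}\rangle=(R+1)g_\al(\rho,\dots,\rho)=\partial_\al\Phi(\rho)$.

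It remains to check the sign. When its arguments are $0$ or $1$, $g_\al$ depends only on the numbers of ones among its $R$ variables of lane $\al$ and its $R+1$ variables of each other lane. Writing $g_\al(\rho,\dots,\rho)$ as a Bernoulli average shows that these values are, up to positive factors, the coefficients of $\partial_\al\Phi$ in the basis (\ref{Bernstein}) with $(d,d')=(R,R+1)$. They are thus nonnegative. Being affine in each variable, $g_\al$ is nonnegative on the whole unit cube, and so is (\ref{PolarRates}).

For necessity, fix a bond $b$ of lane $\al$ in any range $R$ solution of (\ref{Master}). Let $\langle\cdot\rangle_{\rm per}$ be the average over occupation numbers on $N_b$ that repeat with period $R+2$ along each lane and are independent within one period, with densities $\rho$. We claim that
\begin{align}
&\langle\tilde r_b\rangle_{\rm per}=\partial_\al\Phi(\rho). \label{Periodic}
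\end{align}
By Theorem~\ref{ThWalk} it suffices to check this for one closed walk, of type $m$ and displacement $wL$. Let $m'_\be$ be the number of residues modulo $R+2$ that the cluster occupies on lane $\be$. Before and after its move, a point is at distance between $1$ and $R+1$ from each other point of its lane, so it is alone in its residue class. Consequently $m'$ is constant along the walk, and $\langle n^S\rangle_{\rm per}=\rho^{m'}/\rho_\al$ for every move across $b$. Counting crossings as in (\ref{WalkAverage}) gives
\begin{align}
&\langle\tilde r_b\rangle_{\rm per}=w\,m_\al\,\rho^{m'}/\rho_\al.\no
\end{align}
For $w=0$ this agrees with (\ref{WalkAverage}). For $w\neq0$ all pairs of points are close, so $m'=m$ and it agrees again. This proves (\ref{Periodic}).

The set $N_b$ meets $R$ residue classes on lane $\al$ and $R+2$ on each other lane. The left side of (\ref{Periodic}) is therefore a sum of values of $\tilde r_b$ multiplied by products (\ref{Bernstein}) with $(d,d')=(R,R+2)$. If $\tilde r_b\ge0$ for all $b$, then $P(R,R+2)$ follows.
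\end{proof}

Since $P(R,R+2)$ implies $P(R+1,R+2)$, Theorem~\ref{ThUni} gives an exact criterion. A uni-directional model of some finite range exists if and only if every $\partial_\al\Phi$ is a nonnegative combination of products of the factors $\rho_\be$ and $1-\rho_\be$. Moreover, if $R_*$ is the least $R$ for which $P(R,R+1)$ holds, then the minimal range is $R_*$ or $R_*-1$.

The two conditions of the theorem coincide for $K=1$, where $d'$ plays no role. They also coincide for $R=0$: both then say that $\Phi$ is affine in each density and that every $\partial_\al\Phi$ is nonnegative at the vertices of the unit cube. For $K\ge2$ and $R\ge1$ we do not resolve the remaining difference of one site.

For the quadratic potential of (\ref{OldRates}) the criterion is $B_\al+\sum_{\be\ne\al}\min(\ga_{\al\be},0)\ge0$ for all $\al$, at every range. No finite increase of the range can thus replace the backward hops of \cite{Popkov2026}. For other potentials a longer range does help, but the range needed can be arbitrarily large. Take $K=1$ and $\Phi'=(\rho-\frac12)^2+\epsilon$, which needs range $2$ if both directions are allowed. For $R\geq2$ the coefficient of $\binom Ri\rho^i(1-\rho)^{R-i}$ in $\Phi'$ is $\epsilon+\frac14-\frac{i(R-i)}{R(R-1)}$. A uni-directional model of range $R$ therefore exists if and only if
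\begin{align}
&\epsilon\ge\frac1{4(R-1)}\quad(R\text{ even}),\qquad\epsilon\ge\frac1{4R}\quad(R\text{ odd}).\no
\end{align}
At $\epsilon=0$ no finite range suffices, although the current is nowhere negative.

\textit{Mode-coupling coefficients.~~}
Fix densities $\rho^*\in(0,1)^K$ and let $\chi=\mathrm{diag}\big(\rho^*_\al(1-\rho^*_\al)\big)$. The normal modes are $\phi=O\chi^{-1/2}(\rho-\rho^*)$, with an orthogonal matrix $O$ for which the mode currents take the form
\begin{align}
&\big(O\chi^{-1/2}j\big)_\lambda=\mathrm{const}+v_\lambda\phi_\lambda+\sum_{\nu,\sigma}G^\lambda_{\nu\sigma}\phi_\nu\phi_\sigma+\dots \label{Modes}
\end{align}
For distinct velocities $v_\lambda$, mode-coupling theory predicts the universality classes from the coefficients $G^\lambda_{\nu\nu}$ \cite{Spohn2014,Fibonacci}. We claim that \emph{with $R_{\al\al}=2$ and $R_{\al\be}=0$ for $\al\ne\be$, one can prescribe $\rho^*$, $O$, all $v_\lambda$ and all $K^2$ coefficients $G^\lambda_{\nu\nu}$ independently.}

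Indeed, let $\mu_\al=\ln[\rho_\al/(1-\rho_\al)]$ and $p=\sum_\al\ln(1+e^{\mu_\al})$. Then $\rho=\nabla_\mu p$, and (\ref{Current}) reads $j=\nabla_\mu\Phi$. Define coordinates $\theta$ by $\mu=\mu^*+\chi^{-1/2}O^T\theta$, and let subscripts on $p$ and $\Phi$ denote $\theta$-derivatives at $\theta=0$. Then $\phi=\nabla_\theta p-\nabla_\theta p|_{\theta=0}$, the matrix $(p_{\lambda\nu})$ is the identity, and the mode currents are $\nabla_\theta\Phi$.

By (\ref{Pair}), these neighbourhoods allow every cubic polynomial $\Phi(\rho)$. Since $\rho\mapsto\theta$ is a smooth change of coordinates, the symmetric tensors $\Phi_{\lambda\nu}$ and $\Phi_{\lambda\nu\sigma}$ are arbitrary. Choose $(\Phi_{\lambda\nu})=\mathrm{diag}(v_\lambda)$. Substituting $\theta_\lambda=\phi_\lambda-\frac12\sum_{\nu,\sigma} p_{\lambda\nu\sigma}\phi_\nu\phi_\sigma+\dots$ into $\nabla_\theta\Phi$ gives (\ref{Modes}) with
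\begin{align}
&G^\lambda_{\nu\sigma}=\tfrac12\left(\Phi_{\lambda\nu\sigma}-v_\lambda\,p_{\lambda\nu\sigma}\right).\no
\end{align}
The $K^2$ numbers $\Phi_{\lambda\nu\nu}$ are independent entries of a symmetric tensor, which proves the claim.

In particular, one may take distinct velocities and keep only $G^1_{11}$ and $G^\lambda_{\lambda-1,\lambda-1}$, $\lambda=2,\dots,K$, nonzero among the diagonal coefficients. This is the pattern for which \cite{Fibonacci} predicts the first $K$ exponents of the sequence $3/2,\,5/3,\,8/5,\dots$. The exponents remain a prediction of that theory, but a microscopic model with the required couplings exists for every $K$, on exactly $K$ lanes and at any chosen densities.

\begin{thebibliography}{99}

\bibitem{Pipkin} C. T. MacDonald, J. H. Gibbs and A. C. Pipkin, Kinetics of biopolymerization on nucleic acid templates, \textit{Biopolymers} \textbf{6}, 1 (1968).

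\bibitem{Spitzer} F. Spitzer, Interaction of Markov processes, \textit{Adv. Math.} \textbf{5}, 246 (1970).

\bibitem{PopkovSalerno} V. Popkov and M. Salerno, Hydrodynamic limit of multichain driven diffusive models, \textit{Phys. Rev. E} \textbf{69}, 046103 (2004).

\bibitem{Spohn2014} H. Spohn, Nonlinear fluctuating hydrodynamics for anharmonic chains, \textit{J. Stat. Phys.} \textbf{154}, 1191 (2014).

\bibitem{Fibonacci} V. Popkov, A. Schadschneider, J. Schmidt and G. M. Sch\"utz, Fibonacci family of dynamical universality classes, \textit{PNAS} \textbf{112}, 12645 (2015).

\bibitem{Roy} D. Roy, A. Dhar, K. Khanin, M. Kulkarni and H. Spohn, Universality in coupled stochastic Burgers systems with degenerate flux Jacobian, \textit{J. Stat. Mech.} 033209 (2024).

\bibitem{Spohn2026} H. Spohn, The Popkov-Sch\"utz two-lane lattice gas: universality for general jump rates, \textit{J. Stat. Mech.} 023203 (2026).

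\bibitem{Umbilic} J. Schmidt, \v Z. Krajnik and V. Popkov, Universality in driven systems with a multiply-degenerate umbilic point, \textit{J. Stat. Mech.} 033202 (2026).

\bibitem{Circulant} L. Paljk, J. Schmidt and V. Popkov, Robust Golden Ratio universality as a consequence of a circulant symmetry, arXiv:2610.13842 (2026).

\bibitem{Popkov2026} V. Popkov, Multilane Asymmetric Exclusion Process with stationary Bernoulli measure, arXiv:2605.06949 (2026).

\bibitem{TothValko} B. T\'oth and B. Valk\'o, Onsager relations and Eulerian hydrodynamic limit for systems with several conservation laws, \textit{J. Stat. Phys.} \textbf{112}, 497 (2003).

\bibitem{GrisiSchutz} R. M. Grisi and G. M. Sch\"utz, Current symmetries for particle systems with several conservation laws, \textit{J. Stat. Phys.} \textbf{145}, 1499 (2011).

\bibitem{Quest} V. Popkov and G. M. Sch\"utz, Quest for the golden ratio universality class, \textit{Phys. Rev. E} \textbf{109}, 044111 (2024).

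\bibitem{KLS} S. Katz, J. L. Lebowitz and H. Spohn, Nonequilibrium steady states of stochastic lattice gas models of fast ionic conductors, \textit{J. Stat. Phys.} \textbf{34}, 497 (1984).

\bibitem{GLT} P. Gon\c calves, C. Landim and C. Toninelli, Hydrodynamic limit for a particle system with degenerate rates, \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45}, 887 (2009).

\bibitem{Nahum} G. S. Nahum, A gradient model for the Bernstein polynomial basis, preprint; Continuously parametrised porous media model and scaling limits of kinetically constrained models, arXiv:2504.12524 (2025).

\bibitem{DeCarloGabrielli} L. De Carlo and D. Gabrielli, Gibbsian stationary non equilibrium states, arXiv:1703.02418 (2017).

\bibitem{FredesMarckert} L. Fredes and J.-F. Marckert, Invariant measures of discrete interacting particle systems: algebraic aspects, arXiv:1711.07713 (2017).

\bibitem{BertiniToninelli} L. Bertini and C. Toninelli, Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle, \textit{J. Stat. Phys.} \textbf{117}, 549 (2004).

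\bibitem{Commoner} F. Commoner, A. W. Holt, S. Even and A. Pnueli, Marked directed graphs, \textit{J. Comput. Syst. Sci.} \textbf{5}, 511 (1971).

\end{thebibliography}
\end{document}
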